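\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cx}[thm]{Conjecture}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{re}{Remark}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{The second largest eigenvalue of Cayley graphs on symmetric groups with connection sets normal at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cayley graph on $S_n$ has the Aldous property if the largest of its eigenvalues below the degree comes from the standard representation. Li, Xia and Zhou proved this property for the set $C(n,k;r)$ of $k$-cycles moving $1,\ldots,r$, where $1\le r<k\le n-2$. They conjectured that no other irreducible representation attains this eigenvalue, apart from the sign twist when $k$ is odd. We prove their conjecture and extend it to a much larger class. Call a connection set normal at $n$ if some of its elements move $n$ and it contains the conjugates of these elements by all transpositions $(i~n)$. For $2\le k\le n-2$, every such set of $k$-cycles gives the Aldous property, and uniqueness fails only for the set of all $4$-cycles in $S_6$. For large $n$ we determine all conjugacy classes that can replace the $k$-cycles. The method also proves Caputo's hypergraph conjecture when one vertex is dominated by all the others, and in particular for shifted hypergraphs.
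\end{abstract}

\section{Introduction}

All graphs in this paper are finite and undirected. For a real symmetric matrix $M$, let $\lambda_1(M)$ be its largest eigenvalue. The \emph{strictly second largest eigenvalue} $\alpha_2(\Gamma)$ of a regular graph $\Gamma$ is the largest eigenvalue of its adjacency matrix other than the degree.

Let $S_n$ be the symmetric group on $[n]=\{1,\ldots,n\}$, and let $H$ be an inverse-closed set of nonidentity elements of $S_n$. In the \emph{Cayley graph} $\Cay(S_n,H)$ with \emph{connection set} $H$, each $g\in S_n$ is joined to $gh$ for all $h\in H$. The graph and the set $H$ are \emph{normal} if $H$ is a union of conjugacy classes. Write $\rho_\zeta$ for the irreducible representation indexed by a partition $\zeta\vdash n$, and put $\rho_\zeta(H)=\sum_{h\in H}\rho_\zeta(h)$. We say that $\zeta$ \emph{attains} $\alpha_2$ if $\alpha_2$ is an eigenvalue of $\rho_\zeta(H)$. Following \cite{LXZ1}, the graph has the \emph{Aldous property} if $(n-1,1)$ attains $\alpha_2$. When $H\subseteq A_n$, the partition $(2,1^{n-2})$ then attains $\alpha_2$ too. We speak of the \emph{strict Aldous property} if $(n-1,1)$ attains $\alpha_2$ and no other partition does, except for $(2,1^{n-2})$ when $H\subseteq A_n$.

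The name refers to Aldous' spectral gap conjecture for generating sets of transpositions, proved by Caputo, Liggett and Richthammer \cite{CLR}. The question of uniqueness for transpositions is studied in \cite{BCh}. Beyond transpositions, most of what is known concerns normal sets. The class $C(n,k)$ of all $k$-cycles gives the Aldous property for $2\le k\le n-2$ \cite{LXZ2}. For large $n$, a nonidentity conjugacy class gives it precisely when its elements have at least two fixed points \cite{PP,LXZ1}, and Lv and Zhou \cite{LZ} have recently treated many unions of classes.

Among nonnormal sets, the property is known for particular families, such as the pancake graphs \cite{C}, the reversal graphs \cite{CT} and the full-flag Johnson graphs $FJ(n,2)$ \cite{GZ}. The family closest to this paper is that of the sets $C(n,k;r)$ of $k$-cycles whose support contains $[r]$, introduced by Siemons and Zalesski \cite{SZ}. After the cases $k\le 3$ and $r=k-1$ were treated in \cite{FOW,HH,SZ}, Li, Xia and Zhou obtained the following theorem and proposed a strengthening.

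\begin{thm}[{\cite[Theorem 1.3]{LXZ3}}]\label{thm:LXZ}
For $n\ge5$ and $1\le r<k<n$, the graph $\Cay(S_n,C(n,k;r))$ has the Aldous property unless $(n,k,r)=(6,5,1)$, or $n$ is odd, $k=n-1$ and $r<n/2$.
\end{thm}

\begin{cx}[{\cite[Conjecture 4.7]{LXZ3}}]\label{cx:LXZ}
For $n\ge5$ and $1\le r<k\le n-2$, the graph $\Cay(S_n,C(n,k;r))$ has the strict Aldous property.
\end{cx}

We show that for $k\le n-2$ only one feature of $C(n,k;r)$ matters. For a connection set $H$, let $H^*$ be the set of its elements that move $n$. We call $H$ \emph{normal at $n$} if $H^*\neq\emptyset$ and
\[
(i~n)\,\sigma\,(i~n)\in H\qquad\text{for all }\sigma\in H^*\text{ and }i\in[n-1].
\]
Nonempty normal sets are examples. So is the set of $k$-cycles whose support contains a member of $\cF$, where $\cF$ is an \emph{arbitrary} nonempty family of $(k-1)$-subsets of $[n-1]$. This gives $2^{\binom{n-1}{k-1}}-1$ different sets of $k$-cycles, among them the $k-1$ sets $C(n,k;r)$. Moreover, a connection set remains normal at $n$ when it is enlarged by any permutations fixing $n$. Our main result is as follows.

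\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n\ge4$, let $H\subseteq S_n$ be normal at $n$, and suppose that one of the following holds:
\begin{enumerate}[{\rm(1)}]
\item every element of $H^*$ is a cycle of length at most $n-2$, and $H^*\ne C(6,4)^*$ if $n=6$;
\item $n\ge n_0$, every element of $H^*$ has at least two fixed points, and every involution in $H^*$ has at least three.
\end{enumerate}
Then for all $\zeta\vdash n$ other than $(n)$, $(n-1,1)$, $(2,1^{n-2})$ and $(1^n)$,
\begin{equation}\label{eq:main}
\lambda_1(\rho_\zeta(H))<|H|-\frac{n}{n-1}|H^*|\le\lambda_1(\rho_{(n-1,1)}(H))\le|H|-|H^*|.
\end{equation}
If in addition all elements of $H^*$ are odd, or all elements of $H$ are even, then $\Cay(S_n,H)$ has the strict Aldous property. In the excluded case $n=6$, $H^*=C(6,4)^*$, the graph still has the Aldous property.
\end{thm}

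For sets of mixed parity, \eqref{eq:main} leaves three candidates for attaining $\alpha_2$, and the sign representation can prevail even when $H$ is normal \cite{LXZ2,LZ}. The exclusion in (1) is needed, since $(5,1)$ and $(2,2,2)$ both have dimension $5$ and character $1$ on $4$-cycles. Normality at $n$ cannot be dropped either (Proposition~\ref{pr:counter}).

\begin{cor}\label{cor:conj}
Conjecture~\ref{cx:LXZ} is true. In its range, $\alpha_2(\Cay(S_n,C(n,k;r)))$ has multiplicity $(n-1)(n-r-1)$ for even $k$, and $2(n-1)(n-r-1)$ for odd $k$.
\end{cor}

For $k=n-1$, the attaining partitions and the multiplicity were found in \cite{LXZ3} except when $n\ge8$ is even and $r\le2$. Theorem~\ref{thm:n-1} settles these cases, so both are now known for all $n\ge5$ and $1\le r<k<n$. See Table~\ref{tab:main}.

\begin{table}[ht]
\renewcommand\arraystretch{1.4}
\centering
\begin{tabular}{|l|c|c|}
\hline
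\multicolumn{1}{|c|}{\textbf{Parameters}} & \textbf{Partitions} & \textbf{Multiplicity}\\ \hline
$k\le n-2$, $k$ even & $(n-1,1)$ & $(n-1)(n-r-1)$\\ \hline
$k\le n-2$, $k$ odd & $(n-1,1)$, $(2,1^{n-2})$ & $2(n-1)(n-r-1)$\\ \hline
$k=n-1$, $n\ge8$ even, $r=1$ & $(n-1,1)$, $(2,1^{n-2})$, & $n(n-1)(n-2)$\\ \cline{1-1}\cline{3-3}
$k=n-1$, $n\ge8$ even, $r=2$ & $(n-2,1^2)$, $(3,1^{n-3})$ & $(n-1)(3n-8)$\\ \hline
\end{tabular}
\caption{The eigenvalue $\alpha_2(\Cay(S_n,C(n,k;r)))$ in Corollary~\ref{cor:conj} and Theorem~\ref{thm:n-1}.}
\label{tab:main}
\end{table}

The list of cycle types allowed in (2) cannot be enlarged.

\begin{thm}\label{thm:classes}
For all sufficiently large $n$, the following are equivalent for a nonidentity conjugacy class $C$ of $S_n$:
\begin{enumerate}[{\rm(a)}]
\item $\Cay(S_n,H)$ has the strict Aldous property whenever $H\subseteq C$ is normal at $n$;
\item the elements of $C$ have at least two fixed points, and at least three if they are involutions.
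\end{enumerate}
\end{thm}

The method also applies to block shuffles. For $A\subseteq[n]$, let $E_A\in\R S_n$ be the average of all permutations of $A$. Caputo's conjecture \cite[Conjecture 1.2]{AKP} is the statement of the next theorem without the hypothesis \eqref{eq:dom}.

\begin{thm}\label{thm:caputo}
Let $n\ge2$ and $W=\sum_{A\subseteq[n]}w_AE_A$, where $w_A\ge0$ and
\begin{equation}\label{eq:dom}
w_{(A\setminus\{n\})\cup\{i\}}\ge w_A\qquad\text{whenever }n\in A\text{ and }i\notin A.
\end{equation}
Then $\lambda_1(\rho_\zeta(W))\le\lambda_1(\rho_{(n-1,1)}(W))$ for every $\zeta\ne(n)$.
\end{thm}

This covers all shifted hypergraphs and, after relabelling, all weights $w_A=t_{|A|}\prod_{i\in A}x_i$ with $t_j,x_i\ge0$. It contains the case of weights depending only on $|A|$, due to Bristiel and Caputo \cite[Theorem 1.8]{BC}. It also contains the case of sets of size at least $n-1$, one of several proved by Alon, Kozma and Puder \cite{AKP}.

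We fix the size $k$ of the support and use induction on the number of points. Section~\ref{sec:base} treats $k+1$ points, where a trace argument reduces the problem to characters of $S_k$. Section~\ref{sec:ind} deletes one point and averages over its choice. Induction through point stabilizers is standard in this subject (see \cite{CLR,HHC,LXZ3} and \cite[Corollary 2.9]{PP}), and averaging over the deleted point is familiar from mean-field models \cite{CCL,BC}. The new ingredient is a pair of lower bounds, valid for the upper shadow of any family of sets, which the averaging reproduces. The proof of case (1) of Theorem~\ref{thm:main} uses neither Theorem~\ref{thm:LXZ} nor any machine computation.

\section{Preliminaries}

The standard facts below can be found in \cite{S}. Let $X$ be a set of $m$ points and let $\zeta\vdash m$. We realize the representation $\rho_\zeta$ of $\Sym(X)$ by real orthogonal matrices, and denote its dimension, character and normalized character by $d_\zeta$, $\chi_\zeta$ and $\tilde\chi_\zeta=\chi_\zeta/d_\zeta$. The conjugate partition $\zeta'$ satisfies $\rho_{\zeta'}\cong\mathrm{sgn}\otimes\rho_\zeta$. The standard representation $\rho_{(m-1,1)}$ acts on the vectors of $\R^X$ with sum zero. The decomposition of the regular representation gives the following.

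\begin{pr}\label{pr:spec}
The spectrum of $\Cay(S_n,H)$ consists of $d_\zeta$ copies of the spectrum of $\rho_\zeta(H)$ for each $\zeta\vdash n$.
\end{pr}

Put $H^+=\sum_{h\in H}h$. For elements $x,y$ of the real group algebra that are invariant under inversion, we write $x\succeq y$ \emph{on $\zeta$} if $\rho_\zeta(x-y)$ is positive semidefinite, and $x\succ y$ \emph{on $\zeta$} if it is positive definite. For example, $|H|\succeq H^+$ on every $\zeta$ if $H=H^{-1}$. Let $\zeta^-$ range over the partitions obtained from $\zeta$ by removing a box.

\begin{thm}[Branching Rule]
For $v\in X$, the restriction of $\rho_\zeta$ to $\Sym(X\setminus\{v\})$ is $\bigoplus_{\zeta^-}\rho_{\zeta^-}$.
\end{thm}

Thus an inequality between elements of $\R\,\Sym(X\setminus\{v\})$ holds on $\zeta$ if it holds on every $\zeta^-$. The \emph{depth} of $\zeta$ is $m-\max\{\zeta_1,\zeta_1'\}$. Removing a box lowers the depth by at most one.

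\begin{lem}[see \cite{S} and {\cite[Table 1]{PP}}]\label{lem:char}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item On an $m$-cycle, $\chi_\zeta$ equals $(-1)^j$ if $\zeta$ is the hook $(m-j,1^j)$, and $0$ if $\zeta$ is not a hook.
\item If $m\ge4$ and $\sigma\in S_m$ has $c_1$ fixed points and $c_2$ cycles of length two, then
\begin{gather*}
\chi_{(m-1,1)}(\sigma)=c_1-1,\qquad \chi_{(m-2,2)}(\sigma)=\tfrac12c_1(c_1-3)+c_2,\\
\chi_{(m-2,1^2)}(\sigma)=\tfrac12(c_1-1)(c_1-2)-c_2.
\end{gather*}
\end{enumerate}
\end{lem}

The next lemma is needed only for permutations that are not cycles. Its two parts are combined here in the same way as by Parzanchevski and Puder \cite{PP}.

\begin{lem}\label{lem:LS}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item {\rm\cite[Lemma 2.6]{PP}} If $m\ge13$ and $\zeta\vdash m$ has depth at least $3$, then $d_\zeta\ge m^{2.05}$.
\item {\rm\cite[Theorem 1.3]{LS}} Given $\varepsilon>0$, for all sufficiently large $m$ we have $|\chi_\zeta(\sigma)|\le d_\zeta^{1/2+\varepsilon}$ for every $\zeta\vdash m$ and every fixed-point-free $\sigma\in S_m$.
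\end{enumerate}
Hence, for large $m$, we have $|\tilde\chi_\zeta(\sigma)|\le m^{-1.01}$ whenever $\zeta$ has depth at least $3$ and $\sigma$ is fixed-point-free.
\end{lem}

The \emph{type} of a nonidentity permutation is the partition $\mu$ formed by the lengths of its nontrivial cycles. Thus $\mu\vdash k$, where $k\ge2$ is the size of the support. Let $q_\mu$ be the number of elements of type $\mu$ in $S_k$, and let $K^\mu\in\R S_k$ be their average. For Theorem~\ref{thm:caputo} we also need
\[
K^{\rm sh}=\frac{kE_{[k]}-1}{k-1}\in\R S_k .
\]
From now on, $K$ denotes either some $K^\mu$ or $K^{\rm sh}$. In both cases $K$ is central, $K\preceq1$ on every partition of $k$, and $K$ acts as $1$ on $(k)$ and as $-1/(k-1)$ on $(k-1,1)$.

For a $k$-subset $A$ of $X$, let $K_A$ be the copy of $K$ in $\R\,\Sym(A)$. On $\R^X$, the element $1-K_A$ acts as $k/(k-1)$ times the orthogonal projection onto the vectors that vanish outside $A$ and have sum zero. Hence, for a family $\cA$ of $k$-subsets of $X$ and $f\in\R^X$,
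\begin{equation}\label{eq:lap}
\sum_{A\in\cA}\bigl((1-K_A)f\bigr)(x)=\frac1{k-1}\sum_{y\ne x}a_{xy}\bigl(f(x)-f(y)\bigr),
\end{equation}
where $a_{xy}$ is the number of members of $\cA$ containing both $x$ and $y$.

\begin{lem}\label{lem:star}
Let $1\le r<k<n$, and let $\cA$ consist of the $k$-subsets of $[n]$ containing $[r]$. On $(n-1,1)$, the eigenspace of the largest eigenvalue of $\sum_{A\in\cA}K_A$ consists of the vectors with sum zero that vanish on $[r]$. It has dimension $n-r-1$.
\end{lem}

\begin{proof}
The number $a_{xy}$ equals $b_j=\binom{n-r-j}{k-r-j}$ when exactly $j$ of the points $x,y$ lie outside $[r]$, and $b_0>b_1>b_2$. The standard representation is the sum of three subspaces: its vectors supported on $[r]$, those constant on both $[r]$ and $[n]\setminus[r]$, and those vanishing on $[r]$. By \eqref{eq:lap}, the element $(k-1)\sum_{A\in\cA}(1-K_A)$ acts on them as $rb_0+(n-r)b_1$, $nb_1$ and $rb_1+(n-r)b_2$, respectively. The last number is strictly smaller than the other two.
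\end{proof}

Call $K$ \emph{even} if $K=K^\mu$ and the permutations of type $\mu$ are even. A partition $\zeta\vdash m$ with $m>k$ is called
\begin{itemize}
\item \emph{$K$-trivial} if $\zeta=(m)$, or $K$ is even and $\zeta=(1^m)$;
\item \emph{$K$-standard} if $\zeta=(m-1,1)$, or $K$ is even and $\zeta=(2,1^{m-2})$;
\item \emph{$K$-generic} otherwise.
\end{itemize}
If $m\ge k+2$ and $\zeta$ is $K$-generic, then no $\zeta^-$ is $K$-trivial.

\section{Supports of size $\mathbf{k=n-1}$}\label{sec:base}

In this section $X=[k+1]$. Put $Q_i=K_{X\setminus\{i\}}$ for $i\in X$, and $Q_T=\sum_{i\in T}Q_i$ for $T\subseteq X$. Let $\gamma(K)$ be the largest $\gamma\in[0,1]$ such that
\begin{equation}\label{eq:gamma}
|T|-Q_T\succeq\gamma\,(|T|-1)
\end{equation}
for every nonempty $T\subseteq X$, on every $\nu\vdash k+1$ that is not $K$-trivial. Thus $\gamma(K)=1$ if and only if $Q_T\preceq1$ for all these $T$ and $\nu$. For a type $\mu\vdash k$ and $\nu\vdash k+1$, define
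\[
\eta_\nu(\mu)=\frac{k+1}{d_\nu}\sum_{\nu^-}\max\{\chi_{\nu^-}(\mu),0\}.
\]

\begin{lem}\label{lem:base}
Let $T\subseteq X$.
\begin{enumerate}[{\rm(a)}]
\item On $(k,1)$ we have $Q_X=0$ and $-1\preceq Q_T\preceq1$.
\item $\gamma(K^{\rm sh})=1$.
\item If $K=K^\mu$, and $\nu$ has depth at most $1$ and is not $K$-trivial, then $Q_T\preceq1$ and $Q_X\preceq0$ on $\nu$.
\item If $K=K^\mu$, then $Q_T\preceq\eta_\nu(\mu)$ on every $\nu\vdash k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $(k,1)$, each $Q_i$ has the eigenvalue $1$ once and the eigenvalue $-1/(k-1)$ with multiplicity $k-1$. The central element $Q_X$ therefore has trace zero and acts as zero, so that $Q_T=-Q_{X\setminus T}$. If $|T|\le k-1$, then $Q_T\succeq-|T|/(k-1)\ge-1$. Otherwise $|X\setminus T|\le1$, and again $Q_T=-Q_{X\setminus T}\succeq-1$. Applying this lower bound to $X\setminus T$ gives $Q_T\preceq1$.

(b) If $\nu\ne(k+1),(k,1)$, then no $\nu^-$ equals $(k)$, so each $Q_i$ acts as $-1/(k-1)$ on $\nu$. Together with (a), this proves (b).

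(c) On the conjugate of $(k,1)$, the matrix of $Q_T$ is, up to sign, its matrix on $(k,1)$. So (a) covers depth $1$. In the remaining case $\nu=(1^{k+1})$ and $K$ is not even, and then $Q_T$ acts as $-|T|$.

(d) Let $R_i$ be the positive part of the symmetric matrix $\rho_\nu(Q_i)$, obtained by replacing its negative eigenvalues by zero. Then $R_i\succeq0$ and $R_i\succeq\rho_\nu(Q_i)$, whence $\rho_\nu(Q_T)\preceq\sum_{i\in X}R_i$. Since $\rho_\nu(g)R_i\rho_\nu(g)^{-1}=R_{g(i)}$ for all $g\in\Sym(X)$, the last sum is a scalar matrix by Schur's Lemma. By the Branching Rule, $Q_i$ acts as $\tilde\chi_{\nu^-}(\mu)$ on a summand of dimension $d_{\nu^-}$ for each $\nu^-$. Hence $R_i$ has trace $\sum_{\nu^-}\max\{\chi_{\nu^-}(\mu),0\}$, and the scalar is $\eta_\nu(\mu)$.
\end{proof}

Call a type $\mu\vdash k$ \emph{good} if $\eta_\nu(\mu)<1$ for all $\nu\vdash k+1$ of depth at least $2$. By parts (c) and (d), a good type satisfies $\gamma(K^\mu)=1$, and $Q_X\prec1$ on every $\nu$ that is not $K^\mu$-trivial.

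\begin{lem}\label{lem:cycles}
For every $k\ge2$ we have $\gamma(K^{(k)})=1$. If $k\ne4$, then the type $(k)$ is good.
\end{lem}

\begin{proof}
Put $m=k+1$ and let $\nu\vdash m$ have depth at least $2$. For $k=2$ there is no such $\nu$. For $k=3$ we have $\nu=(2,2)$ and $\nu^-=(2,1)$, so $\eta_\nu=0$.

Let $k\ge4$. By Lemma~\ref{lem:char}(a), $\eta_\nu=0$ unless some $\nu^-$ is a hook. This leaves two cases. If $\nu=(m-j,1^j)$ with $2\le j\le m-3$, then the two partitions $\nu^-$ have characters $1$ and $-1$ on a $k$-cycle, and
\[
d_\nu=\binom{m-1}{j}\ge\binom{m-1}{2}>\frac{m(m-3)}2 .
\]
If $\nu=(m-j,2,1^{j-2})$ with $2\le j\le m-2$, then exactly one $\nu^-$ is a hook, and the hook length formula gives
\[
d_\nu=\binom mj\frac{(j-1)(m-j-1)}{m-1}\ge\binom m2\frac{m-3}{m-1}=\frac{m(m-3)}2 .
\]
In both cases $\eta_\nu\le m/d_\nu\le2/(k-2)$. This is at most $1$, and is less than $1$ for $k\ge5$. Now apply Lemma~\ref{lem:base}(c) and (d).
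\end{proof}

\begin{lem}\label{lem:types}
There is an integer $k_0$ such that the following hold for every type $\mu\vdash k$.
\begin{enumerate}[{\rm(a)}]
\item $\gamma(K^\mu)>0$.
\item If $k\ge k_0$ and $\mu$ has a part greater than $2$, then $\mu$ is good.
\item If $k\ge k_0$ and $\mu=(2^{k/2})$, then $\gamma(K^\mu)>(k+1)/(k+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to show that $|T|-Q_T$ has trivial kernel when $T$ contains two distinct points $i,j$ and $\nu$ is not $K^\mu$-trivial. A vector in the kernel is fixed by all permutations of type $\mu$ with support $X\setminus\{i\}$ or $X\setminus\{j\}$. We claim that the group they generate contains $A_{k+1}$. For $k=2$ it is $S_3$. For $\mu=(2,2)$ it contains two distinct Sylow $2$-subgroups of $A_5$, and so equals $A_5$. In the other cases, the permutations with a given support generate a nontrivial normal subgroup of a copy of $S_k$, which contains $A_k$, and two such copies of $A_k$ generate $A_{k+1}$. Thus the group is $A_{k+1}$ if $K^\mu$ is even, and $S_{k+1}$ otherwise. In either case it fixes no nonzero vector of $\rho_\nu$.

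(b) Let $c_2$ be the number of parts of $\mu$ equal to $2$, so that $2c_2\le k-3$. By Lemma~\ref{lem:char}(b), the characters of $(k-1,1)$, $(k-2,2)$ and $(k-2,1^2)$ at $\mu$ are $-1$, $c_2$ and $1-c_2$.

Suppose that $\nu$ has depth $2$. Then $\nu$ or $\nu'$ is $(k-1,2)$ or $(k-1,1^2)$. Up to a common sign, the two values $\chi_{\nu^-}(\mu)$ are $-1,\,c_2$ or $-1,\,1-c_2$. The sum of their positive parts is at most $\max\{c_2,1\}$. As $d_\nu\ge(k+1)(k-2)/2$, we get
\[
\eta_\nu(\mu)\le\frac{2\max\{c_2,1\}}{k-2}<1\qquad(k\ge5).
\]
Suppose next that $\nu$ has depth at least $3$. Every $\nu^-$ then has depth at least $2$. At most four have depth exactly $2$, and these satisfy $|\chi_{\nu^-}(\mu)|\le k$. Since $\sum_{\nu^-}d_{\nu^-}=d_\nu$, Lemma~\ref{lem:LS} gives, for large $k$,
\[
\eta_\nu(\mu)\le\frac{4k(k+1)}{(k+1)^{2.05}}+(k+1)k^{-1.01}<1 .
\]

(c) Now $c_2=k/2$, and the three normalized characters just considered are $-1/(k-1)$, $1/(k-3)$ and $-1/(k-1)$. With Lemma~\ref{lem:LS}, this shows for large $k$ that $|\tilde\chi_\xi(\mu)|\le1/(k-3)$ for all $\xi\vdash k$ of positive depth. Hence, on every $\nu$ of depth at least $2$,
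\[
|T|-Q_T\succeq\frac{k-4}{k-3}\,|T|\ge\frac{(k-4)(k+1)}{(k-3)k}\,(|T|-1),
\]
where we used $|T|\le k+1$. The last coefficient exceeds $(k+1)/(k+2)$ for $k>8$. Lemma~\ref{lem:base}(c) covers the other $\nu$.
\end{proof}

We finish this section with the cases of $C(n,n-1;r)$ left open in \cite{LXZ3}.

\begin{thm}\label{thm:n-1}
Let $n\ge8$ be even and let $r\in\{1,2\}$. The partitions attaining $\alpha_2(\Cay(S_n,C(n,n-1;r)))$ are exactly $(n-1,1)$, $(2,1^{n-2})$, $(n-2,1^2)$ and $(3,1^{n-3})$. The multiplicity is $n(n-1)(n-2)$ if $r=1$, and $(n-1)(3n-8)$ if $r=2$.
\end{thm}

\begin{proof}
Let $H=C(n,n-1;r)$ and $K=K^{(n-1)}$. By \cite[Theorem 3.5]{LXZ3}, we have $\alpha_2=r(n-3)!$, this value is attained by $(n-1,1)$, and only the four listed partitions can attain it. By Lemma~\ref{lem:star}, its multiplicity in $\rho_{(n-1,1)}(H)$ is $n-r-1$.

Realize $\rho_{(n-2,1^2)}$ on $\bigwedge^2U$, where $U$ is the standard module. Let $u_i\in U$ be the projection of the $i$-th unit vector. Under the stabilizer of $i$, the subspace $u_i\wedge U$ affords $(n-2,1)$ and its orthogonal complement affords $(n-3,1^2)$. So $Q_i$ acts on them as $-1/(n-2)$ and $1/\binom{n-2}{2}$, respectively, and has trace zero. Thus $Q_X$ acts as zero, and $H^+$ acts as $-(n-2)!\,Q_{[r]}$.

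Each of the $r$ summands $-(n-2)!\,Q_i$ has largest eigenvalue $(n-3)!$, with eigenspace $u_i\wedge U$. The eigenspace of $H^+$ for $r(n-3)!$ is therefore $\bigcap_{i\le r}(u_i\wedge U)$. It has dimension $n-2$ if $r=1$, and is spanned by $u_1\wedge u_2$ if $r=2$. Conjugate partitions have the same spectrum because $H\subseteq A_n$. By Proposition~\ref{pr:spec}, the multiplicities for $r=1$ and $r=2$ are
\[
2(n-1)(n-2)+2\binom{n-1}2(n-2)\quad\text{and}\quad 2(n-1)(n-3)+2\binom{n-1}2,
\]
which are the stated numbers.
\end{proof}

\section{Supports of size $\mathbf{k\le n-2}$}\label{sec:ind}

Let $\cG$ be a family of $(k-1)$-subsets of a finite set $X$. Its \emph{upper shadow} $\nabla_X\cG$ consists of the $k$-subsets of $X$ that contain a member of $\cG$. Put
\[
L(X,\cG)=\sum_{A\in\nabla_X\cG}(1-K_A).
\]
A point of $X$ is \emph{free} if it lies in no member of $\cG$. We first bound $L(X,\cG)$ on the standard representation, using Doeblin's classical minorization argument.

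\begin{lem}\label{lem:std}
Let $|X|=m>k$. The following hold on every $K$-standard partition of $m$:
\begin{enumerate}[{\rm(a)}]
\item $L(X,\cG)\succeq\frac{m-k+1}{m-1}|\cG|$;
\item $L(X,\cG)\succeq|\cG|$ if $X$ has a free point.
\end{enumerate}
\end{lem}

\begin{proof}
When $K$ is even, $L(X,\cG)$ has the same spectrum on conjugate partitions. So we need only consider $(m-1,1)$. We use \eqref{eq:lap} with $\cA=\nabla_X\cG$. Let $g_y$ be the number of members of $\cG$ containing $y$, so that $\sum_yg_y=(k-1)|\cG|$.

Suppose that $s\ge0$ and $a_{xy}\ge sg_y$ for all $x\ne y$. Let $f$ be an eigenvector of $L(X,\cG)$ with sum zero and eigenvalue $\ell$, and let $f$ take its maximum at $x$ and its minimum at $x'$. By \eqref{eq:lap},
\[
\ell f(x)\ge\frac s{k-1}\sum_{y\in X}g_y\bigl(f(x)-f(y)\bigr),\qquad
\ell f(x')\le\frac s{k-1}\sum_{y\in X}g_y\bigl(f(x')-f(y)\bigr).
\]
Subtracting and dividing by $f(x)-f(x')>0$, we obtain $\ell\ge s|\cG|$. It remains to find suitable values of $s$. Fix $x\ne y$.

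(a) Write $g_y=g'+g''$, where $g'$ counts the members containing $y$ but not $x$, and $g''$ counts those containing both. Adding $x$ to the former shows that $a_{xy}\ge g'$. Each of the latter lies in $m-k+1$ sets of size $k$, and each $k$-set contains at most $k-2$ of them. Thus $(k-2)a_{xy}\ge(m-k+1)g''$. Adding $m-k+1$ times the first inequality gives $(m-1)a_{xy}\ge(m-k+1)g_y$.

(b) Let $p$ be free. Send each $F\in\cG$ containing $y$ to $F\cup\{x\}$ if $x\notin F$, and to $F\cup\{p\}$ if $x\in F$. The image lies in $\cA$ and contains $x$ and $y$. We recover $F$ by deleting $p$ if the image contains $p$, and by deleting $x$ otherwise. So the map is injective, and $a_{xy}\ge g_y$.
\end{proof}

The next lemma is the main step. It extends both bounds to the other representations, and the second one improves in the process.

\begin{lem}\label{lem:key}
Let $n\ge k+2$, and suppose that $\gamma(K)(n-1)\ge k+1$. Let $\cF$ be a nonempty family of $(k-1)$-subsets of $[n-1]$. Then
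\begin{equation}\label{eq:key}
L([n],\cF)\succeq\frac n{n-1}|\cF|
\end{equation}
on every $K$-generic $\zeta\vdash n$. One may replace $\succeq$ by $\succ$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $\gamma(K)(n-1)>k+1$;
\item $n=k+2$ and $|\cF|<\binom{n-1}{k-1}$;
\item $n=k+2$ and $K=K^\mu$ for a good type $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma=\gamma(K)$ and
\[
c=\min\Bigl\{\frac{\gamma}{k+1},\frac1{n-2}\Bigr\}\ge\frac1{n-1}.
\]
We prove the following two statements for $k+1\le m\le n-1$ by induction on $m$. They are asserted for every $m$-set $X$ and every family $\cG$ of $(k-1)$-subsets of $X$, on every partition of $m$ that is not $K$-trivial.
\begin{itemize}
\item[$(\mathrm A_m)$] $L(X,\cG)\succeq c\,(m-k+1)|\cG|$.
\item[$(\mathrm B_m)$] $L(X,\cG)\succeq\min\{1,cm\}\,|\cG|$ if $X$ has a free point.
\end{itemize}

First let $m=k+1$. We may assume $X=[k+1]$ and $\cG\ne\emptyset$. The complements of the members of $\cG$ are pairs. Let $T$ be the union of these pairs and put $t=|T|$. Then $\nabla_X\cG=\{X\setminus\{i\}:i\in T\}$, so \eqref{eq:gamma} gives
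\begin{equation}\label{eq:start}
L(X,\cG)=t-Q_T\succeq\gamma\,(t-1).
\end{equation}
Since $|\cG|\le\binom t2$ and $t\le k+1$, we have
\begin{equation}\label{eq:count}
t-1\ge\frac{2|\cG|}{t}\ge\frac{2|\cG|}{k+1},
\end{equation}
and $(\mathrm A_{k+1})$ follows. A free point lies in all the pairs, so if there is one then $|\cG|=t-1$. As $\gamma\ge c(k+1)$, this proves $(\mathrm B_{k+1})$.

Now let $k+2\le m\le n$, and assume $(\mathrm A_{m-1})$ and $(\mathrm B_{m-1})$. For $v\in X$, let $\cG_v$ consist of the members of $\cG$ avoiding $v$. The members of $\nabla_X\cG$ avoiding $v$ are exactly those of $\nabla_{X\setminus\{v\}}\cG_v$. Every $k$-set avoids $m-k$ points and every $(k-1)$-set avoids $m-k+1$ points. Hence
\begin{equation}\label{eq:avg}
L(X,\cG)=\frac1{m-k}\sum_{v\in X}L(X\setminus\{v\},\cG_v),\qquad
\sum_{v\in X}|\cG_v|=(m-k+1)|\cG| .
\end{equation}
Let $\nu\vdash m$ be $K$-generic. No $\nu^-$ is $K$-trivial, so by the Branching Rule the bounds $(\mathrm A_{m-1})$ and $(\mathrm B_{m-1})$ for the summands in \eqref{eq:avg} are valid on $\nu$. The first of them gives
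\begin{equation}\label{eq:stepA}
L(X,\cG)\succeq c\sum_{v\in X}|\cG_v|=c\,(m-k+1)|\cG|\quad\text{on }\nu.
\end{equation}
Suppose that $p$ is free. Then $\cG_p=\cG$, so $\sum_{v\ne p}|\cG_v|=(m-k)|\cG|$. For $v\ne p$, the point $p$ is still free in $X\setminus\{v\}$. Applying $(\mathrm B_{m-1})$ to these summands, and then $(\mathrm A_{m-1})$ to the summand $v=p$, we obtain on $\nu$
\begin{align}
L(X,\cG)&\succeq\min\{1,c(m-1)\}\,|\cG|+\frac{1}{m-k}L(X\setminus\{p\},\cG)\label{eq:stepB1}\\
&\succeq\bigl(\min\{1,c(m-1)\}+c\bigr)|\cG|.\label{eq:stepB2}
\end{align}
For $m\le n-1$, the inequalities \eqref{eq:stepA} and \eqref{eq:stepB2} prove $(\mathrm A_m)$ and $(\mathrm B_m)$ on the $K$-generic partitions. On the $K$-standard partitions they follow from Lemma~\ref{lem:std}, because $c\le1/(n-2)\le1/(m-1)$. This completes the induction.

Finally take $m=n$, $X=[n]$, $\cG=\cF$ and $p=n$. Since $c(n-1)\ge1$, the inequality \eqref{eq:stepB2} reads $L([n],\cF)\succeq(1+c)|\cF|$ on $\zeta$. This proves \eqref{eq:key}. In case (i) we have $c>1/(n-1)$, so the inequality is strict.

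If $n=k+2$, then the hypothesis forces $\gamma=1$. By \eqref{eq:stepB1}, strictness will follow if
\[
L([k+1],\cF)\succ\frac{2|\cF|}{k+1}
\]
on every partition of $k+1$ that is not $K$-trivial. If $|\cF|<\binom{k+1}2$, then one of the inequalities in \eqref{eq:count} is strict, and we conclude by \eqref{eq:start}. This proves (ii). If $|\cF|=\binom{k+1}2$, then the required inequality is $k+1-Q_{[k+1]}\succ k$, which holds for good types. This proves (iii).
\end{proof}

It remains to relate connection sets to upper shadows. Write $L^\mu$ for $L$ when $K=K^\mu$.

\begin{lem}\label{lem:reduce}
Let $H\subseteq S_n$ be normal at $n$. For each type $\mu$ occurring in $H^*$, let $\cF_\mu$ be the family of sets $\mathrm{supp}(\sigma)\setminus\{n\}$ with $\sigma\in H^*$ of type $\mu$. Then
\[
|H^*|=\sum_\mu q_\mu|\cF_\mu|,\qquad\text{and}\qquad |H|-H^+\succeq\sum_\mu q_\mu L^\mu([n],\cF_\mu)\quad\text{on every }\zeta\vdash n.
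\]
\end{lem}

\begin{proof}
Let $F\in\cF_\mu$ and $A=F\cup\{n\}$. The transpositions $(i~n)$ with $i\in F$ generate $\Sym(A)$, and conjugation by each of them preserves the set of elements of $H$ with support $A$. Hence $H$ contains all $q_\mu$ permutations of type $\mu$ with support $A$. This gives the formula for $|H^*|$.

Conjugating these permutations by $(j~n)$ with $j\notin A$, we see that $H$ also contains all permutations of type $\mu$ with support $F\cup\{j\}$. So $H$ contains the set $H_1$ of all permutations which, for some $\mu$, have type $\mu$ and support in $\nabla_{[n]}\cF_\mu$. The sum on the right of the asserted inequality is $|H_1|-H_1^+$. As $H\setminus H_1$ is inverse-closed, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:types}(a), we can choose $n_0$ such that $\gamma(K^\mu)(n_0-1)>k+1$ for each of the finitely many types $\mu\vdash k$ with $k<k_0$.

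The last inequality in \eqref{eq:main} follows from Lemmas~\ref{lem:reduce} and~\ref{lem:std}(b). For the middle one, let $u=e_n-\frac1n(1,\ldots,1)$, where $e_n$ is the $n$-th unit vector. Then $u$ has sum zero and $\|u\|^2=(n-1)/n$. Moreover, $\langle u,(1-\sigma)u\rangle$ is $1$ if $\sigma$ moves $n$, and $0$ otherwise. So the Rayleigh quotient of $H^+$ at $u$ is $|H|-\frac n{n-1}|H^*|$.

We claim that Lemma~\ref{lem:key} applies to $K^\mu$ and $\cF_\mu$ for every type $\mu\vdash k$ occurring in $H^*$, with strict inequality for at least one $\mu$.

In case (1), Lemma~\ref{lem:cycles} gives $\gamma(K^\mu)=1$, so Lemma~\ref{lem:key} applies. Strictness follows from (i) if $k<n-2$, and from (iii) if $k=n-2\ne4$. The only remaining possibility is that $n=6$ and $H^*$ is a proper subset of $C(6,4)^*$, and then (ii) applies.

In case (2), condition (i) holds for $k<k_0$ by the choice of $n_0$. Let $k\ge k_0$. If $\mu$ has a part greater than $2$, then $\mu$ is good by Lemma~\ref{lem:types}(b), so (i) or (iii) holds. Otherwise $n\ge k+3$, and (i) holds by Lemma~\ref{lem:types}(c). This proves the claim.

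By Lemma~\ref{lem:reduce}, it follows that
\begin{equation}\label{eq:final}
|H|-H^+\succ\frac n{n-1}|H^*|
\end{equation}
on every $\zeta$ that is $K^\mu$-generic for all types $\mu$ occurring in $H^*$. This includes all $\zeta$ of depth at least $2$, and so \eqref{eq:main} is proved.

If all elements of $H^*$ are odd, then \eqref{eq:final} holds for all $\zeta\ne(n),(n-1,1)$. If $H\subseteq A_n$, then $(n)$ and $(1^n)$ both give the eigenvalue $|H|$, while $(n-1,1)$ and $(2,1^{n-2})$ have the same spectrum. In both situations the strict Aldous property follows, since $\lambda_1(\rho_{(n-1,1)}(H))<|H|$. When $n=6$ and $H^*=C(6,4)^*$, the same argument gives \eqref{eq:final} with $\succeq$ for all $\zeta\ne(6),(5,1)$, which yields the Aldous property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Since $r<k$, some element of $C(n,k;r)$ moves $n$. Conjugating such an element by $(i~n)$ either preserves its support or replaces $n$ by $i$ in it. So $C(n,k;r)$ is normal at $n$. All its elements have the same parity. It contains no cycle fixing $1$, so the case excluded in (1) does not occur. Theorem~\ref{thm:main} gives the strict Aldous property, and the multiplicities follow from Lemma~\ref{lem:star} and Proposition~\ref{pr:spec}.
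\end{proof}

\begin{re}
The proof extends to weighted Cayley graphs. Let $w\colon S_n\setminus\{1\}\to\R_{\ge0}$ be invariant under inversion, with $w((i~n)\sigma(i~n))\ge w(\sigma)$ whenever $\sigma$ moves $n$. Then $w$ is a positive combination of the indicators of its level sets $\{w\ge t\}$, each of which is normal at $n$ or fixes $n$. The operator inequalities above can be added, and the vector $u$ does not depend on the set. Hence, for $n\ge7$, Theorem~\ref{thm:main} holds for $w$ whenever its support satisfies the hypotheses, with $|H|$ and $|H^*|$ replaced by total weights.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:caputo}]
If $|A|\le1$ or $A=[n]$, then $E_A$ acts as the same scalar on all $\zeta\ne(n)$, so we may assume that these sets have weight zero. Put
\[
\Delta=\sum_Aw_A(1-E_A),\qquad \delta=\sum_{A\ni n}w_A\frac{|A|-1}{|A|}.
\]
The Rayleigh quotient of $\Delta$ at the vector $u$ above is $\frac n{n-1}\delta$. It is therefore enough to prove that $\Delta\succeq\frac n{n-1}\delta$ on every $\zeta\ne(n),(n-1,1)$.

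Both sides are linear in $w$, and \eqref{eq:dom} is preserved on passing to the sets of one size and to level sets of $w$. So we may assume that $w$ is the indicator of a family $\cA$ of $k$-sets, where $2\le k\le n-1$. Let $\cF=\{A\setminus\{n\}:n\in A\in\cA\}$, which we may assume to be nonempty. Then $\delta=\frac{k-1}k|\cF|$, and $\cA\supseteq\nabla_{[n]}\cF$ by \eqref{eq:dom}. With $K=K^{\rm sh}$ we have $1-E_A=\frac{k-1}k(1-K_A)$, so $\Delta\succeq\frac{k-1}kL([n],\cF)$. If $k\le n-2$, the result follows from Lemmas~\ref{lem:base}(b) and~\ref{lem:key}. If $k=n-1$, then each $E_A$ acts as zero on $\zeta$ by the Branching Rule, so $\Delta$ acts as $|\cA|\ge|\cF|\ge\frac n{n-1}\cdot\frac{n-2}{n-1}|\cF|$.
\end{proof}

We now turn to the sharpness of the hypotheses.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Theorem~\ref{thm:main} shows that (b) implies (a). If the elements of $C$ have at most one fixed point, then for large $n$ the graph $\Cay(S_n,C)$ itself does not have the Aldous property \cite{LXZ1} (see also \cite[Corollary 1.7]{LZ}). It remains to disprove (a) when $n$ is even and $C$ has type $\mu=(2^{(n-2)/2})$.

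Let $H$ consist of the elements of $C$ that move both $1$ and $2$. As in the proof of Corollary~\ref{cor:conj}, it is normal at $n$. Let $C_i$ be the set of elements of $C$ fixing $i$, and put $B=[n]\setminus\{1,2\}$. Then
\[
H^+=C^+-C_1^+-C_2^++q_\mu K^\mu_B .
\]
We have $|C|=q_\mu\binom n2$. By Lemma~\ref{lem:char}(b), the element $C^+/q_\mu$ acts as $\frac n2$ on $(n-1,1)$, and as $\frac n2-1-\frac1{n-3}$ on $(n-2,2)$. By the same lemma, $C_i^+$ acts as zero on the representation $(n-2,1)$ of the stabilizer of $i$.

By Lemma~\ref{lem:star}, the largest eigenvalue of $\rho_{(n-1,1)}(H)$ has an eigenvector with sum zero that vanishes on $\{1,2\}$. This vector is annihilated by $C_1^+$ and $C_2^+$, and $K^\mu_B$ acts on it as $-1/(n-3)$. Hence
\[
\lambda_1(\rho_{(n-1,1)}(H))=q_\mu\Bigl(\frac n2-\frac1{n-3}\Bigr).
\]
By the Branching Rule, $\rho_{(n-2,2)}$ has a nonzero vector $f$ fixed by $\Sym(B)$. For $i=1,2$, it lies in the summand $(n-2,1)$ for the stabilizer of $i$, since the other summand $(n-3,2)$ has no such vector. So $C_1^+f=C_2^+f=0$ and $K_B^\mu f=f$. Therefore $f$ is an eigenvector of $H^+$ with eigenvalue $q_\mu(\frac n2-\frac1{n-3})$ as well. Thus $(n-2,2)$ attains $\alpha_2$ whenever $(n-1,1)$ does, and the strict Aldous property fails.
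\end{proof}

For transpositions, the theorem of \cite{CLR} allows any connected family of supports. The analogue for $k$-cycles is false.

\begin{pr}\label{pr:counter}
Let $n=2t\ge6$, let $M$ be a partition of $[n]$ into $t$ pairs, and let $H$ be the set of $(n-2)$-cycles whose pair of fixed points belongs to $M$. Then $\Cay(S_n,H)$ does not have the Aldous property.
\end{pr}

\begin{proof}
Let $K=K^{(n-2)}$ and $Z=H^+/(n-3)!=\sum_{e\in M}K_{[n]\setminus e}$. In \eqref{eq:lap} we have $a_{xy}\ge t-2$ for all $x\neq y$. Hence on $(n-1,1)$,
\[
Z\preceq t-\frac{n(t-2)}{n-3}=\frac t{n-3}.
\]
Now let $Z$ act on functions on the $2$-subsets of $[n]$, and let $f$ be the indicator of $M$. By symmetry, $Zf$ takes one value $a$ on $M$ and one value $b$ on the other $t(n-2)$ pairs. Let $e,e'\in M$ be distinct. A uniformly random $(n-2)$-cycle on $[n]\setminus e$ never maps $e'$ to itself, and maps it to each of the remaining $t-2$ members of $M$ with probability $2/((n-3)(n-4))$. So $a=1+(t-1)/(n-3)$. Summing the values of $Zf$ gives $ta+t(n-2)b=t^2$, whence $b=(t-2)/(n-3)$.

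Since $Zf=(a-b)f+b$ and $Z$ preserves the constant functions, $a-b=(n-2)/(n-3)$ is an eigenvalue of $Z$. It lies strictly between $t/(n-3)$ and $t=|H|/(n-3)!$. Therefore $\alpha_2(\Cay(S_n,H))>\lambda_1(\rho_{(n-1,1)}(H))$.
\end{proof}

Our results on cycles and on block shuffles need no assumption that $n$ is large. For other cycle types we have not obtained an explicit value of $n_0$, because Lemma~\ref{lem:LS}(b) is asymptotic. It remains open to list the exceptions to case (2) of Theorem~\ref{thm:main} with $n<n_0$.

\begin{thebibliography}{99}

\bibitem{AKP} G. Alon, G. Kozma and D. Puder. On the Aldous--Caputo spectral gap conjecture for hypergraphs. Math. Proc. Cambridge Philos. Soc., 179(2):259--298, 2025.

\bibitem{BCh} D. Belotserkovskiy and J. P. Chen. Uniqueness of the second eigenspace of the interchange process. arXiv:2511.03402, 2025.

\bibitem{BC} A. Bristiel and P. Caputo. Entropy inequalities for random walks and permutations. Ann. Inst. Henri Poincar\'e Probab. Stat., 60(1):54--81, 2024.

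\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. J. Amer. Math. Soc., 23(3):831--851, 2010.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss. Determination of the spectral gap for Kac's master equation and related stochastic evolution. Acta Math., 191:1--55, 2003.

\bibitem{C} F. Cesi. Cayley graphs on the symmetric group generated by initial reversals have unit spectral gap. Electron. J. Combin., 16(1):N29, 2009.

\bibitem{CT} F. Chung and J. Tobin. The spectral gap of graphs arising from substring reversals. Electron. J. Combin., 24(3):P3.4, 2017.

\bibitem{FOW} L. Flatto, A. M. Odlyzko and D. B. Wales. Random shuffles and group representations. Ann. Probab., 13(1):154--178, 1985.

\bibitem{GZ} G. Greaves and H. Zhu. Aldous property for full-flag Johnson graphs. arXiv:2603.10406, 2026.

\bibitem{HH} X. Huang and Q. Huang. The second largest eigenvalues of some Cayley graphs on alternating groups. J. Algebraic Combin., 50(1):99--111, 2019.

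\bibitem{HHC} X. Huang, Q. Huang and S. M. Cioab\u{a}. The second eigenvalue of some normal Cayley graphs of highly transitive groups. Electron. J. Combin., 26(2):P2.44, 2019.

\bibitem{LS} M. Larsen and A. Shalev. Characters of symmetric groups: sharp bounds and applications. Invent. Math., 174(3):645--687, 2008.

\bibitem{LXZ1} Y. Li, B. Xia and S. Zhou. Aldous' spectral gap property for normal Cayley graphs on symmetric groups. European J. Combin., 110:103657, 2023.

\bibitem{LXZ2} Y. Li, B. Xia and S. Zhou. The second largest eigenvalue of normal Cayley graphs on symmetric groups generated by cycles. J. Combin. Theory Ser. A, 2024; arXiv:2302.04022.

\bibitem{LXZ3} Y. Li, B. Xia and S. Zhou. The second largest eigenvalue of some nonnormal Cayley graphs on symmetric groups. J. Combin. Theory Ser. A, 2026; arXiv:2402.02427. Statement numbers refer to the arXiv version.

\bibitem{LZ} C. Lv and S. Zhou. The Aldous property for normal Cayley graphs on symmetric groups. arXiv:2607.29018, 2026.

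\bibitem{PP} O. Parzanchevski and D. Puder. Aldous's spectral gap conjecture for normal sets. Trans. Amer. Math. Soc., 373(10):7067--7086, 2020.

\bibitem{S} B. Sagan. The Symmetric Group: Representations, Combinatorial Algorithms, and Symmetric Functions. Second edition, Springer, 2001.

\bibitem{SZ} J. Siemons and A. Zalesski. On the second largest eigenvalue of some Cayley graphs of the symmetric group. J. Algebraic Combin., 55(3):989--1005, 2022.

\end{thebibliography}
\end{document}
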